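\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[On the constant in Masur's lower bound]{On the constant in Masur's lower bound \protect\\ for saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the constant in Masur's quadratic lower bound for saddle connections depends on the genus when the count is averaged over lengths. A translation surface of unit area whose cone angles sum to $2\pi m$ has, on average, at least $\frac{\pi}{2}m^2L^2$ oriented saddle connections of length at most~$L$, while every stratum contains a surface with asymptotically $\frac{6}{\pi}m^2L^2$ of them. As an application, we obtain an explicit lower bound for the number of generalized diagonals in an arbitrary polygon.
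\end{abstract}

\maketitle

\section{Introduction}

A translation surface is a compact Riemann surface together with a nonzero holomorphic 1-form. The form defines a flat metric with a cone point at each zero, and a straight segment joining two cone points is called a saddle connection. Masur proved that, for large~$L$, the number $N(L)$ of saddle connections of length at most~$L$ lies between two positive multiples of~$L^2$ \cite{Masur1, Masur2}. The average value of $N(L)/L^2$ is, up to normalization, the Siegel-Veech constant of the surface. It is governed by the orbit closure of the surface under the action of $\mathrm{SL}_2(\mathbb{R})$ \cite{Veech, EskinMasur, EMM}.

For a generic surface in a stratum, this constant is well understood. It was computed by Eskin, Masur, and Zorich~\cite{EMZ}, and in large genus the contribution of two distinct zeros of orders $k_1$ and $k_2$ is asymptotic to $(k_1+1)(k_2+1)$ \cite{Aggarwal, CMSZ}. These computations depend on the volumes of strata, and they say nothing about surfaces with smaller orbit closures.

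The lower bounds available for all surfaces are much weaker. Vorobets~\cite{Vorobets} made Masur's theorem effective, even for closed geodesics, with a constant that decays at least doubly exponentially in the genus. For saddle connections, Marchese, Trevi\~no, and Weil~\cite{MTW} and Dozier~\cite[Section~3]{Dozier} proved lower bounds of Ces\`aro type using a universal upper bound for the length of the shortest saddle connection. Their method produces one saddle connection for each direction and scale, so the resulting constant does not grow with the genus.

In this paper, we find the correct dependence on the genus. We show that the smallest Siegel-Veech constant in genus~$g$ has order~$g^2$, and we determine the infimum in every stratum up to a factor of $12/\pi^2<1.22$. The proof makes no use of the $\mathrm{SL}_2(\mathbb{R})$-action, and it applies to flat surfaces with arbitrary cone angles.

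\subsection{Basic setup}

By a flat surface, we will mean a closed oriented surface~$S$ with a flat metric having cone singularities in a nonempty finite set~$\Sigma$. We write $2\pi m_p$ for the cone angle at $p\in\Sigma$. Here $m_p$ may be any positive real number, including~$1$. We put
\[
m=\sum_{p\in\Sigma}m_p,
\]
so that $m=2g-2+|\Sigma|$ by the Gauss-Bonnet formula. We write $A$ for the area of~$S$ and $s$ for the length of its shortest saddle connection.

All saddle connections in this paper are oriented. The length of a saddle connection~$e$ is denoted $|e|$, and $N(L)$ is the number of saddle connections with $|e|\leq L$. We define
\[
c(S)=\liminf_{T\to\infty}\frac{A}{\log T}\int_0^T\frac{N(r)}{r^2}\,\frac{dr}{r}.
\]
This number is unchanged when $S$ is rescaled. If $N(L)/L^2$ has a limit, then $N(L)\sim c(S)L^2/A$. By~\cite{EskinMasur}, this happens for almost every translation surface with respect to any ergodic $\mathrm{SL}_2(\mathbb{R})$-invariant probability measure on a stratum. In that case $c(S)/\pi$ is the Siegel-Veech constant of the measure for oriented saddle connections.

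\subsection{The lower bound}

Our main result consists of two inequalities. The first holds at every scale above the mean spacing of the cone points, however degenerate the surface may be. The second gives a better asymptotic constant.

\begin{theorem}
\label{thm:main}
Let $S$ be any flat surface.
\begin{enumerate}
\item For every $R\geq2\sqrt{A/m}$, we have
\[
\sum_{|e|\leq R}\frac{1}{|e|}\geq\frac{m^2R}{\sqrt{2}\,A}.
\]
\item For every $R>0$, we have
\[
\frac{1}{R}\int_0^R\frac{N(r)}{r^2}\,dr\geq\frac{\pi m^2}{2A}-\frac{8\pi A}{s^2R^2}.
\]
In particular, $c(S)\geq\frac{\pi}{2}m^2$.
\end{enumerate}
\end{theorem}

We will also prove versions of part~(2) for the saddle connections in a given sector and for those leaving a given cone point (Propositions~\ref{prop:sector} and~\ref{prop:points}).

The factor $m^2$ cannot be improved. Let $\mathcal{H}(k_1,\dots,k_n)$ denote the stratum of translation surfaces with zeros of orders $k_1,\dots,k_n$, where a zero of order~$0$ is a marked point.

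\begin{theorem}
\label{thm:strata}
Let $n\geq1$, let $k_1,\dots,k_n\geq0$ be integers with sum $2g-2$, and put $m=2g-2+n$. Then
\[
\frac{\pi}{2}\,m^2\leq\inf_{S\in\mathcal{H}(k_1,\dots,k_n)}c(S)\leq\frac{6}{\pi}\,m^2.
\]
\end{theorem}

Thus the Siegel-Veech constant of every ergodic $\mathrm{SL}_2(\mathbb{R})$-invariant probability measure on the stratum is at least $m^2/2$, and it equals $m^2/\zeta(2)\approx0.608\,m^2$ for a suitable Teichm\"uller curve.

\subsection{Torus covers}

For one class of surfaces, we can close the gap between the two constants. Let us call a translation surface~$S$ a \emph{fully marked torus cover} if there is a translation covering from $S$ to a flat torus such that $\Sigma$ is the full preimage of a finite set containing the branch values. These surfaces include all flat tori with marked points, whose counting functions were studied by Schmoll~\cite{Schmoll}.

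\begin{theorem}
\label{thm:torus}
If $S$ is a fully marked torus cover, then $c(S)\geq\frac{6}{\pi}m^2$. Equality holds when $\Sigma$ is the preimage of a single point.
\end{theorem}

We do not know whether the constant $6/\pi$ is valid for all translation surfaces. Our results have two further limitations. They concern averages of~$N(L)$, and so they bound $\liminf N(L)/L^2$ with the stated constants only when this ratio is known to converge. They also give no lower bound for the number of closed geodesics.

\subsection{Application to billiards}

Since Theorem~\ref{thm:main} places no condition on the cone angles, it applies to polygons with irrational angles. Let $P$ be a simple polygon with $n$ vertices. A generalized diagonal is an oriented billiard trajectory from a vertex to a vertex which does not run along a side. Let $N_P(L)$ be the number of generalized diagonals of length at most~$L$.

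The double of~$P$ is a flat sphere with $m=n-2$ and with twice the area of~$P$. Each generalized diagonal lifts to exactly two saddle connections of the double, and the only other saddle connections are the $2n$ oriented sides. Hence Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
For every simple polygon $P$ with $n$ vertices, we have
\[
\liminf_{R\to\infty}\frac{1}{R}\int_0^R\frac{N_P(r)}{r^2}\,dr\geq\frac{\pi(n-2)^2}{8\operatorname{Area}(P)}.
\]
\end{corollary}

For the unit square, the two sides are $6/\pi$ and $\pi/2$. Krueger, Nogueira, and Troubetzkoy~\cite{KNT} obtained quadratic growth along a subsequence for typical polygons by approximating them with rational ones.

\subsection{Method of proof}

We place a long segment through a cone point and push it sideways until it meets another cone point. The rectangles swept out in this way are disjoint in the unit tangent bundle, so on average they are thin. But a rectangle can be stopped early only by a saddle connection, and one saddle connection stops only a small set of rectangles. Comparing the two statements gives the lower bound. The factor $m^2$ appears because the rectangles based at all cone points compete for the same volume.

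Both steps have classical antecedents. The first is a form of Kac's lemma on return times~\cite{Kac}, and the second is a first moment estimate of the kind used in the Minkowski-Hlawka theorem. For lattices, the relation between thin empty regions and visible points appears in the work of Elkies and McMullen~\cite{ElkiesMcMullen} and of Marklof and Str\"ombergsson~\cite{MarklofStrombergsson}. Boshernitzan and Delecroix~\cite{BoshernitzanDelecroix} used a different packing argument to find how the bottom of the Lagrange spectrum of interval exchanges depends on the number of intervals.

\section{Flat surfaces}

This section fixes notation and recalls some standard facts about geodesics leaving a cone point.

\subsection{Rays and saddle connections}

Let $S$ be a flat surface, and put $S^\circ=S\setminus\Sigma$. The directions at a point $p\in\Sigma$ form a circle $D_p\cong\mathbb{R}/2\pi m_p\mathbb{Z}$. We write
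\[
D=\coprod_{p\in\Sigma}D_p
\]
and equip $D$ with the angular measure, which has total mass $2\pi m$. The measure of a Borel set $B\subset D$ is denoted~$|B|$. For $\phi\in D$ and $\alpha\in\mathbb{R}$, the direction $\phi+\alpha$ is obtained by turning $\phi$ counterclockwise through the angle~$\alpha$.

Each $\phi\in D$ determines a maximal unit speed geodesic
\[
\gamma_\phi:(0,\rho(\phi))\rightarrow S^\circ,\qquad 0<\rho(\phi)\leq\infty,
\]
leaving~$\Sigma$ in the direction~$\phi$. If $\rho(\phi)$ is finite, this geodesic ends at a point of~$\Sigma$ and is a \emph{saddle connection}. We write $\psi_e\in D$ for the initial direction of a saddle connection~$e$, so that $|e|=\rho(\psi_e)$. There are only finitely many saddle connections of any bounded length.

The set of pairs $(\phi,r)$ with $0<r<\rho(\phi)$ is open in $D\times\mathbb{R}_{>0}$. On this set, the map $(\phi,r)\mapsto\gamma_\phi(r)$ is a local isometry for the metric $dr^2+r^2d\phi^2$.

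\subsection{Half plane charts}

For $\phi\in D$, we consider the subset
\[
\Omega_\phi=\{re^{i\alpha}:0\leq\alpha\leq\pi,\ 0<r<\rho(\phi+\alpha)\}
\]
of the closed upper half plane. There is an orientation preserving local isometry
\[
E_\phi:\Omega_\phi\rightarrow S^\circ,\qquad E_\phi(re^{i\alpha})=\gamma_{\phi+\alpha}(r).
\]
It need not be injective. In particular, the definition makes sense when the cone angle is smaller than~$\pi$.

An \emph{obstacle} for $\phi$ is a point $|e|\,e^{i\alpha}$, where $0<\alpha<\pi$ and $e$ is a saddle connection with $\psi_e=\phi+\alpha$. A bounded set contains only finitely many obstacles for~$\phi$. A point $z$ of the open upper half plane belongs to~$\Omega_\phi$ precisely when the segment $(0,z]$ contains no obstacle.

We say that $\phi$ is \emph{regular} if $\rho(\phi)=\rho(\phi+\pi)=\infty$. In this case $\Omega_\phi$ contains $\mathbb{R}\setminus\{0\}$. All but countably many directions are regular.

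\subsection{The unit tangent bundle}

Let $U$ be the unit tangent bundle of~$S^\circ$. In a Euclidean chart, a point of $U$ is given by a position $(x,y)$ and an angle~$\theta$, and the Liouville measure is $dx\,dy\,d\theta$. Its total mass is $2\pi A$.

If $S$ is a translation surface, then the angle is globally defined, and we have maps $\theta:U\rightarrow\mathbb{R}/2\pi\mathbb{Z}$ and $\theta:D\rightarrow\mathbb{R}/2\pi\mathbb{Z}$. The preimage in~$U$ of an arc~$I$ has measure $|I|A$. Its preimage in~$D$, which we denote by~$D_I$, has measure $m|I|$.

\section{Empty rectangles}

In this section, we attach an empty rectangle to each segment through a cone point and estimate its height from both sides. Throughout, we fix a length $L>0$ and write $[x]_+=\max(x,0)$.

\subsection{The height function}

\begin{definition}
For $\phi\in D$ and $0<a<L$, the \emph{height} $h(\phi,a)\in(0,\infty]$ is the smallest imaginary part of an obstacle for~$\phi$ whose real part lies in $[-a,L-a]$. It is infinite if there is no such obstacle.
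\end{definition}

The function $h$ is Borel because there are countably many saddle connections.

\begin{lemma}
\label{lem:rectangle}
If $\phi$ is regular, then $\Omega_\phi$ contains every nonzero point of the rectangle
\[
\{x+iy:-a\leq x\leq L-a,\ 0\leq y<h(\phi,a)\}.
\]
\end{lemma}

\begin{proof}
For points on the real axis, this follows from regularity. Let $z$ be any other point of the rectangle. The rectangle is convex and contains the origin, so it contains the segment $(0,z]$. By the definition of~$h$, this segment contains no obstacle.
\end{proof}

For a Borel set $B\subset D$, we put
\[
V(B)=\int_B\int_0^Lh(\phi,a)\,da\,d\phi.
\]

\subsection{The packing inequality}

The rectangles may overlap a great deal on the surface. The next result shows that they become disjoint in the unit tangent bundle.

\begin{proposition}
\label{prop:packing}
We have $V(D)\leq2\pi A$. If $S$ is a translation surface and $I$ is an arc, then $V(D_I)\leq|I|A$.
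\end{proposition}

\begin{proof}
Consider the open set of triples $(\phi,a,y)$ with $0<a<L$, $y>0$, and $-a+iy\in\Omega_\phi$. For such a triple, let $\Phi(\phi,a,y)\in U$ be the image under~$E_\phi$ of the unit vector $\partial/\partial x$ at the point $-a+iy$.

We first check that $\Phi$ locally preserves measure. Near a triple $(\phi_0,a_0,y_0)$, we have $E_\phi(z)=E_{\phi_0}(e^{i(\phi-\phi_0)}z)$. If we use a local inverse of $E_{\phi_0}$ as a chart on~$S^\circ$, then $\Phi(\phi,a,y)$ has position $e^{i(\phi-\phi_0)}(-a+iy)$ and angle $\phi-\phi_0$. The Jacobian of this map has absolute value one.

Now let $Z$ be the set of triples with $\phi$ regular, $0<a<L$, and $0<y<h(\phi,a)$. By Lemma~\ref{lem:rectangle}, the map $\Phi$ is defined on~$Z$. We claim that it is injective there. Let $u=\Phi(\phi,a,y)$. The geodesic of length~$L$ with initial vector~$u$ is
\[
\beta(\xi)=E_\phi(\xi-a+iy),\qquad0\leq\xi\leq L.
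\]
Consider the geodesic leaving $\beta(\xi)$ perpendicularly to the right of~$\beta$, and let $d(\xi)\in(0,\infty]$ be the distance it travels before reaching~$\Sigma$. The function $d$ depends only on~$u$. This perpendicular geodesic begins as $\eta\mapsto E_\phi(\xi-a+i(y-\eta))$. By Lemma~\ref{lem:rectangle}, we therefore have
\[
d(a)=y,\qquad d(\xi)>y\quad\text{for $\xi\neq a$}.
\]
Hence $u$ determines $a$ and~$y$. The perpendicular geodesic at $\xi=a$, traversed backwards, is an initial segment of $\gamma_{\phi+\pi/2}$. Hence $u$ also determines~$\phi$, which proves the claim.

It follows that $V(D)$, which is the measure of~$Z$, equals the measure of $\Phi(Z)\subset U$. This gives the first inequality. On a translation surface, we have $\theta(\Phi(\phi,a,y))=\theta(\phi)$, and this gives the second.
\end{proof}

\subsection{The blocking inequality}

To bound the height from below, we add up the contributions of the individual obstacles. For $t>0$, define
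\[
w_t(r,\alpha)=[L-r|\cos\alpha|]_+\cdot[t-r\sin\alpha]_+,\qquad W_t(r)=\int_0^\pi w_t(r,\alpha)\,d\alpha.
\]

\begin{proposition}
\label{prop:blocking}
For every Borel set $B\subset D$ and every $t>0$, we have
\[
|B|Lt\leq V(B)+\sum_e\int_0^\pi\mathbf{1}_B(\psi_e-\alpha)\,w_t(|e|,\alpha)\,d\alpha,
\]
where the sum is over all saddle connections.
\end{proposition}

\begin{proof}
For every $\phi$ and $a$, we have
\[
t\leq h(\phi,a)+\sum_{x+iy}\mathbf{1}_{[-a,L-a]}(x)\,[t-y]_+,
\]
where the sum is over the obstacles for~$\phi$. Indeed, if $h(\phi,a)<t$, then the obstacle that defines the height contributes $t-h(\phi,a)$.

The set of $a\in(0,L)$ with $-a\leq x\leq L-a$ has measure $[L-|x|]_+$. Integrating over~$a$, we therefore get
\[
Lt\leq\int_0^Lh(\phi,a)\,da+\sum_e\ \sum_{\substack{0<\alpha<\pi\\ \psi_e-\alpha=\phi}}w_t(|e|,\alpha).
\]
We now integrate over $\phi\in B$. For fixed~$e$, the map $\alpha\mapsto\psi_e-\alpha$ is a local isometry from $(0,\pi)$ to~$D$. Hence the integral of the inner sum is the integral over~$\alpha$ in the statement.
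\end{proof}

We will need two estimates for the weight~$W_t$.

\begin{lemma}
\label{lem:weight}
The function $W_t$ has the following properties.
\begin{enumerate}
\item We have $W_t(r)\leq\pi Lt^2/(2r)$ for all $r>0$, and $W_t(r)=0$ if $r^2\geq L^2+t^2$.
\item Let $0<\delta<1$ and $R=L/\sqrt{1-\delta}$. If $t^2\leq\delta r^2$, then $W_t(r)\leq t^2\,[R/r-1]_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, $W_t(r)$ is twice the integral of $w_t(r,\alpha)$ over $[0,\pi/2]$. On this interval $\sin\alpha\geq2\alpha/\pi$, and so
\[
W_t(r)\leq2L\int_0^\infty\left[t-\frac{2r\alpha}{\pi}\right]_+d\alpha=\frac{\pi Lt^2}{2r}.
\]
If $w_t(r,\alpha)\neq0$, then $r|\cos\alpha|<L$ and $r\sin\alpha<t$, so that $r^2<L^2+t^2$. This proves~(1).

For~(2), we substitute $y=r\sin\alpha$ to obtain
\[
W_t(r)=2\int_0^t\left[\frac{L}{\sqrt{r^2-y^2}}-1\right]_+(t-y)\,dy.
\]
On the range of integration, we have $\sqrt{r^2-y^2}\geq r\sqrt{1-\delta}$. The first factor is therefore at most $[R/r-1]_+$, and the result follows.
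\end{proof}

\section{Counting saddle connections}

In this section, we compare the packing and blocking inequalities. This gives Theorem~\ref{thm:main} and two refinements of it.

\subsection{The main result}

It is convenient to introduce the function
\begin{equation}
\label{eqn:sigma}
\sigma(R)=\sum_e\left[\frac{R}{|e|}-1\right]_+=R\int_0^R\frac{N(r)}{r^2}\,dr.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $L>0$, we take $t=2A/(mL)$, so that $|D|Lt=4\pi A$. Propositions~\ref{prop:packing} and~\ref{prop:blocking}, applied with $B=D$, give
\begin{equation}
\label{eqn:master}
\sum_eW_t(|e|)\geq2\pi A.
\end{equation}

To prove~(1), put $L=R/\sqrt{2}$. The assumption $R^2\geq4A/m$ says that $t\leq L$, and so $L^2+t^2\leq R^2$. By~\eqref{eqn:master} and Lemma~\ref{lem:weight}(1), we have
\[
\sum_{|e|\leq R}\frac{1}{|e|}\geq\frac{4A}{Lt^2}=\frac{m^2L}{A}=\frac{m^2R}{\sqrt{2}\,A}.
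\]

To prove~(2), put
\begin{equation}
\label{eqn:delta}
\delta=\frac{8A^2}{m^2s^2R^2}.
\end{equation}
The inequality to be proved is then
\[
\frac{\sigma(R)}{R^2}\geq\frac{\pi m^2}{2A}(1-2\delta),
\]
and we may assume that $\delta\leq1/2$. Put $L=R\sqrt{1-\delta}$. Then
\begin{equation}
\label{eqn:thin}
t^2=\frac{4A^2}{m^2R^2(1-\delta)}\leq\delta s^2,
\end{equation}
so Lemma~\ref{lem:weight}(2) applies to the length of every saddle connection. Together with~\eqref{eqn:master}, it gives
\[
\sigma(R)\geq\frac{2\pi A}{t^2}=\frac{\pi m^2}{2A}(1-\delta)R^2,
\]
as required.

Finally, by~\eqref{eqn:sigma} and Fubini's theorem, we have
\[
\int_0^T\frac{\sigma(R)}{R^2}\,\frac{dR}{R}=\int_0^T\frac{N(r)}{r^2}\left(\frac{1}{r}-\frac{1}{T}\right)dr\leq\int_0^T\frac{N(r)}{r^2}\,\frac{dr}{r}.
\]
The left hand side is at least $\frac{\pi m^2}{2A}\log T-O(1)$ as $T\to\infty$. Hence $c(S)\geq\frac{\pi}{2}m^2$.
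\end{proof}

\subsection{Sectors}

On a translation surface, every arc of directions receives its share of the lower bound. For an arc $J\subset\mathbb{R}/2\pi\mathbb{Z}$, let $N_J$ and $\sigma_J$ be defined like $N$ and~$\sigma$, using only the saddle connections with $\theta(\psi_e)\in J$.

\begin{proposition}
\label{prop:sector}
If $S$ is a translation surface and $J$ is an arc of positive length, then
\[
\liminf_{R\to\infty}\frac{1}{R}\int_0^R\frac{N_J(r)}{r^2}\,dr\geq\frac{m^2|J|}{4A}.
\]
\end{proposition}

\begin{proof}
Let $R$ be large. Define $\delta$ by~\eqref{eqn:delta}, and put $L=R\sqrt{1-\delta}$, $t=2A/(mL)$, and $\eta=\arcsin\sqrt{\delta}$. Let $I$ be the arc obtained by removing an arc of length~$\eta$ from each end of~$J$. Since $|D_I|Lt=2|I|A$, Propositions~\ref{prop:packing} and~\ref{prop:blocking} give
\[
|I|A\leq\sum_e\int_0^\pi\mathbf{1}_I(\theta(\psi_e)-\alpha)\,w_t(|e|,\alpha)\,d\alpha.
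\]
By~\eqref{eqn:thin}, the integrand vanishes unless $\alpha<\eta$ or $\alpha>\pi-\eta$. In the first range it vanishes unless the direction of~$e$ lies in~$J$. In the second it vanishes unless the direction of the reversed saddle connection lies in~$J$. The integral over either range is at most $\frac{1}{2}W_t(|e|)$.

Reversal is a length preserving bijection on saddle connections, so Lemma~\ref{lem:weight}(2) gives $|I|A\leq t^2\sigma_J(R)$. In other words,
\[
\frac{\sigma_J(R)}{R^2}\geq\frac{m^2}{4A}(|J|-2\eta)(1-\delta).
\]
Both $\delta$ and $\eta$ tend to zero as $R\to\infty$.
\end{proof}

\subsection{Individual cone points}

We can also choose a different value of~$t$ at each cone point. Let $N_p$ and $\sigma_p$ be defined using only the saddle connections that start at $p\in\Sigma$.

\begin{proposition}
\label{prop:points}
Let $S$ be a flat surface for which the limits $c_p=\lim_{L\to\infty}AN_p(L)/L^2$ exist and are finite. Then they are positive, and
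\[
\sum_{p\in\Sigma}\frac{m_p^2}{c_p}\leq\frac{2}{\pi}.
\]
\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and positive numbers~$\tau_p$, and put $t_p=\tau_pA/L$. For large~$L$, we have $t_p^2\leq\delta s^2$ for every~$p$. Apply Proposition~\ref{prop:blocking} with $B=D_p$ and $t=t_p$, and sum over~$p$. By Proposition~\ref{prop:packing} and Lemma~\ref{lem:weight}(2), we get
\[
\sum_p\left(2\pi m_pLt_p-t_p^2\,\sigma_p\bigl(L/\sqrt{1-\delta}\bigr)\right)\leq2\pi A.
\]
As in~\eqref{eqn:sigma}, we have $\sigma_p(R)/R^2\to c_p/A$. Letting $L\to\infty$ and then $\delta\to0$, we find that
\[
\sum_p\left(2\pi m_p\tau_p-c_p\tau_p^2\right)\leq2\pi.
\]
Since the $\tau_p$ are arbitrary, no $c_p$ can vanish. The result follows on taking $\tau_p=\pi m_p/c_p$.
\end{proof}

For example, suppose $S$ is a translation surface with $n$ simple zeros, so that $m_p=2$ and $m=2n$. Then for any $\varepsilon>0$, at most $\varepsilon n$ of the zeros satisfy $c_p\leq\varepsilon\pi m$. Thus most zeros contribute to $c(S)$ at the order~$m$.

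\section{Torus covers}

In this section, we prove Theorems~\ref{thm:strata} and~\ref{thm:torus}. We first reduce the count on a fully marked cover to a count on the torus, where every segment has a unique straight continuation.

\subsection{Reduction to the torus}

Let $S\rightarrow S_0=\mathbb{C}/\Lambda$ be a translation covering of degree~$d$, and suppose that $\Sigma$ is the preimage of a set $\Sigma_0$ of $m_0$ points containing the branch values. Write $A_0$ for the area of~$S_0$ and $N_0$ for the counting function of $(S_0,\Sigma_0)$. Every saddle connection of~$S$ projects to one of~$S_0$, and every saddle connection of~$S_0$ has exactly $d$ lifts. Thus $N=dN_0$, $A=dA_0$, and $m=dm_0$, so that
\begin{equation}
\label{eqn:cover}
\frac{c(S)}{m^2}=\frac{c(S_0)}{m_0^2}.
\end{equation}

\begin{lemma}
\label{lem:onepoint}
If $m_0=1$, then $N(L)\sim\frac{6}{\pi}m^2L^2/A$.
\end{lemma}

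\begin{proof}
The saddle connections of~$S_0$ correspond to the primitive vectors of~$\Lambda$, which make up a proportion $1/\zeta(2)=6/\pi^2$ of the lattice. Hence $N_0(L)\sim\frac{6}{\pi}L^2/A_0$. Since $m=d$, we have $d/A_0=m^2/A$.
\end{proof}

\subsection{Square-tiled surfaces}

To construct such a cover in a prescribed stratum, we use a classical result of Gleason: every even permutation of $m$ letters is a product of two $m$-cycles (see \cite{Husemoller, Bertram}).

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
The lower bound is contained in Theorem~\ref{thm:main}. For the upper bound, choose a permutation of $m$ letters whose cycles have lengths $k_1+1,\dots,k_n+1$. It is even because $\sum_ik_i$ is even, so it can be written as $xy$ where $x$ and $y$ are $m$-cycles. Since $y$ is conjugate to~$x^{-1}$, there is a permutation~$v$ with $xy=xvx^{-1}v^{-1}$.

The pair $(x,v)$ defines a covering of degree~$m$ of the square torus, unbranched away from the origin. It is connected because $x$ is an $m$-cycle. Its monodromy around the origin is the commutator of $x$ and~$v$, so the points above the origin have cone angles $2\pi(k_i+1)$. Taking $\Sigma$ to be the set of these points, we get a surface in $\mathcal{H}(k_1,\dots,k_n)$. It satisfies $c(S)=\frac{6}{\pi}m^2$ by Lemma~\ref{lem:onepoint}.
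\end{proof}

\subsection{Completing the proof}

By a \emph{segment} on $S_0$, we will mean a pair $(p,v)$ where $p\in\Sigma_0$ and $v\in\mathbb{C}$ is a nonzero vector with $p+v\in\Sigma_0$. The straight path from~$p$ with displacement~$v$ is a concatenation of parallel saddle connections $e_1,\dots,e_k$, which need not be distinct. We call $k$ the \emph{order} of the segment. The following lemma compares the total number of segments with the number of saddle connections. Put
\[
f_T(r)=\left[r^{-2}-T^{-2}\right]_+.
\]

\begin{lemma}
\label{lem:segments}
For every $T>0$, we have
\[
\sum_{(p,v)}f_T(|v|)\leq\zeta(2)\sum_ef_T(|e|),
\]
where the sums are over the segments and the saddle connections of~$S_0$, respectively.
\end{lemma}

\begin{proof}
The function $f_T$ is convex on $(0,\infty)$, and $f_T(r)\leq k^{-2}f_T(r/k)$ for every $k\geq1$. For a segment of order~$k$, we have $|v|=\sum_j|e_j|$. Jensen's inequality therefore gives
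\[
f_T(|v|)\leq\frac{1}{k^2}\,f_T\left(\frac{|v|}{k}\right)\leq\frac{1}{k^3}\sum_{j=1}^kf_T(|e_j|).
\]
On a torus, a straight path has a unique straight continuation in each direction. So for fixed $j$ and~$k$, a segment of order~$k$ is determined by~$e_j$. It follows that the segments of order~$k$ contribute at most $k^{-2}\sum_ef_T(|e|)$. Summing over~$k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For each ordered pair of points of~$\Sigma_0$, the vectors joining them form a coset of~$\Lambda$. Hence the number $M(r)$ of segments of length at most~$r$ satisfies $M(r)=\pi m_0^2r^2/A_0+O(r)$ as $r\to\infty$. Since $f_T(\ell)=2\int_\ell^Tr^{-3}dr$ for $\ell\leq T$, Lemma~\ref{lem:segments} says that
\[
\zeta(2)\int_0^T\frac{N_0(r)}{r^3}\,dr\geq\int_0^T\frac{M(r)}{r^3}\,dr=\frac{\pi m_0^2}{A_0}\log T+O(1).
\]
Thus $c(S_0)\geq\frac{6}{\pi}m_0^2$, and~\eqref{eqn:cover} gives $c(S)\geq\frac{6}{\pi}m^2$. The statement about equality is Lemma~\ref{lem:onepoint}.
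\end{proof}

\end{document}
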